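\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

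\title[Hughes' model in several dimensions]{Global existence and non-uniqueness for Hughes' model of pedestrian flow in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct global weak solutions to Hughes' model of pedestrian flow in every dimension $d\geq2$, with no regularisation, symmetry or smallness. The initial density is any measurable function that stays away from $0$ and $1$ on the region occupied by the crowd. At each time the potential is the exact exit time for the current density. Inside the crowd, the density and the walking direction are continuous at positive times except at finitely many points of space. The solutions are far from unique: every smooth motion of the crowd that stays strictly below the fundamental diagram is a weak limit of them. We also prove that, from any point at which a solution is smooth and has positive density, infinitely many other solutions branch off without creating a discontinuity. Hence no admissibility condition on shocks can make the model well posed, and the corresponding branching is impossible in dimension one. The results follow from a convex integration theorem for continuous solutions of scalar equations $\dv_{t,x}F(\nabla_x\phi)=0$.
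\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Pedestrians slow down in a dense crowd, and they accept a detour if it saves time. Hughes \cite{Hughes} turned these two observations into what has become a standard macroscopic model of crowd dynamics. The density $\rho(t,x)\in[0,1)$ of a crowd in a domain $\Omega\subset\R^d$ with exit $\Gamma\subset\partial\Omega$ evolves according to
\begin{align}
&\partial_t\rho-\dv\big(\rho(1-\rho)^2\nabla\phi\big)=0,\label{eq:mass}\\
&(1-\rho)|\nabla\phi|=1,\qquad \phi=0\ \text{ on }\Gamma.\label{eq:eikonal}
\end{align}
The walking speed is $1-\rho$, and $\phi(t,x)$ is the least time needed to reach the exit from $x$ through the density frozen at time $t$. Equation \eqref{eq:mass} says that everyone walks in the direction $-\nabla\phi/|\nabla\phi|$. The flux $m=-\rho(1-\rho)^2\nabla\phi$ therefore satisfies $|m|=\rho(1-\rho)$, a relation known as the fundamental diagram.

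The model was designed for $d=2$. To the best of our knowledge, however, the existence of solutions is known only in one-dimensional geometries; see the survey \cite{Survey}. The obstacle is the walking direction. It depends on $\rho$ in a nonlocal way, and no estimate on its derivatives is available, so that Kruzhkov's theory does not apply to \eqref{eq:mass}.

\subsection{Particular case: a crowd filling an open area}

Let us first take $\Gamma=\partial\Omega$, as is done in most of the mathematical literature, and compare the dimensions.

\medskip
\noindent\textbf{Case $d=1$.} The direction equals $\pm1$ and changes sign at a single turning point. On each side of this point, \eqref{eq:mass} is a scalar conservation law. Di Francesco, Markowich, Pietschmann and Wolfram \cite{DMPW} proved well-posedness when the eikonal equation is regularised. Entropy solutions of the original system were studied in \cite{EGR}, and were constructed under restrictions on the data in \cite{AGR}. For general data, existence was obtained in \cite{ARS,AG} for variants of the model, in particular when the cost $1/(1-\rho)$ is replaced by an affine function.

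\medskip
\noindent\textbf{Case $d\geq2$.} The direction now responds to every variation of the density. Herzog, Pietschmann and Winkler \cite{HPW} solved a planar system with diffusion added to both equations, but we know of no way to remove the diffusion. For the original system we prove the following.

\begin{theorem}[Global solutions in an open area]\label{th:intro}
Let $d\geq2$, let $\Omega$ be a smooth bounded domain and let $\Gamma=\partial\Omega$. Suppose that $\rho_0$ is measurable and that $\delta\leq\rho_0\leq1-\delta$ for some $\delta>0$. Then \eqref{eq:mass}--\eqref{eq:eikonal} has infinitely many global weak solutions with initial datum $\rho_0$ for which $\rho$ and $\nabla\phi$ are continuous on $(0,\infty)\times(\Omega\setminus Z)$, where $Z$ is a finite set.
\end{theorem}

The notion of solution is given in Definition \ref{def:solution}. It asks that $\phi$ be the exit time, which is much more than asking that \eqref{eq:eikonal} hold almost everywhere. The set $Z$ cannot be empty, because $\phi$ has an interior maximum while $|\nabla\phi|\geq1$.

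\subsection{General forms considered}

We also treat rooms with walls, obstacles and doors, in which the crowd occupies only part of the floor. Moreover, our construction uses little of the structure of the model. Eliminating $\rho$ turns \eqref{eq:mass}--\eqref{eq:eikonal} into the scalar equation
\begin{equation}\label{eq:general}
\dv_{t,x}F(\nabla\phi)=0,
\end{equation}
where $\nabla$ is the spatial gradient and
\begin{equation}\label{eq:F}
F(q)=\Big(1-\frac1{|q|},\ -\Big(\frac1{|q|^2}-\frac1{|q|^3}\Big)q\Big)\in\R^{1+d},\qquad |q|\geq1.
\end{equation}
We study \eqref{eq:general} for any flux $F$ whose graph is nowhere contained in a hyperplane.

The method is convex integration, which goes back to Nash \cite{Nash} and Gromov \cite{Gromov}; see also \cite{Spring,MS}. It was brought to fluid mechanics by De Lellis and Sz\'ekelyhidi, first for bounded and then for continuous solutions \cite{DS1,DS2}. Continuous non-unique solutions of certain hyperbolic systems were built by Chen, Vasseur and Yu \cite{CVY}. From this literature we take Gromov's lemma on loops, the approximation of a closed constraint by open ones, and the splitting of an equation into a linear system and a pointwise constraint. In the present problem continuity has a specific role: it is what allows us to identify $\phi$ with the exit time.

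\subsection{Aims of the paper}

For every $d\geq2$, our goals are:
\begin{itemize}
\item[(i)] to construct global weak solutions for large and rough data (Theorem \ref{th:existence});
\item[(ii)] to describe which motions are weak limits of solutions (Theorem \ref{th:flexibility});
\item[(iii)] to show that uniqueness fails even without shocks (Theorem \ref{th:branching}).
\end{itemize}
We do not prove that viscous or particle approximations converge, and we do not propose a rule for selecting one solution. Points (ii) and (iii) show that such results would need more than the weak formulation and conditions on shocks.

\subsection{Structure of the paper}

Section \ref{sec:results} contains the definitions and the statements. The result on the general equation \eqref{eq:general} is proved in Section \ref{sec:general} and applied to Hughes' model in Section \ref{sec:hughes}. Appendix \ref{sec:appendix} recalls, with a proof, the one tool from convex integration that we need.

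\section{Main results and strategy}\label{sec:results}

\subsection{Functional framework and notations}

Throughout the paper $d\geq2$. The room $\Omega$, the exit $\Gamma$ and the region $G$ occupied by the crowd are subject to the following hypotheses.

\begin{itemize}
\item[(H1)] $\Omega\subset\R^d$ is a bounded connected Lipschitz domain, and $\Gamma$ is a nonempty closed subset of $\partial\Omega$. The rest of the boundary consists of walls.
\item[(H2)] $G$ is a nonempty open set with $C^\infty$ boundary, and either
\begin{itemize}
\item[(a)] $G=\Omega$ and $\Gamma=\partial\Omega$, or
\item[(b)] $\overline G\subset\Omega$ and $\Omega\setminus\overline G$ is connected.
\end{itemize}
\end{itemize}

Let $\rho$ be measurable on $\Omega$, with $0\leq\rho\leq1-\delta$ for some $\delta>0$. We call $u$ \emph{admissible} for $\rho$ if it is Lipschitz on $\overline\Omega$, vanishes on $\Gamma$ and satisfies $(1-\rho)|\nabla u|\leq1$ almost everywhere. The \emph{exit time} is
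\[
\Phi[\rho](x)=\sup\{u(x):\ u\text{ is admissible for }\rho\}.
\]
When $\rho$ is continuous, this is the minimal travel time to $\Gamma$ and the viscosity solution of \eqref{eq:eikonal}. For measurable coefficients we refer to \cite{CS}.

\begin{definition}\label{def:solution}
Let $T\in(0,\infty]$. A bounded measurable pair $(\rho,m)$ on $(0,T)\times\Omega$ is a \emph{motion} with datum $\rho_0$ if, for $\zeta\in C_c^\infty([0,T)\times\R^d)$, the quantity
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\Omega(\rho\,\partial_t\zeta+m\cdot\nabla\zeta)\,dx\,dt+\int_\Omega\rho_0\,\zeta(0,\cdot)\,dx
\end{equation}
is zero when $\zeta$ vanishes near $\Gamma$, and is non-negative when $\zeta\geq0$.

A pair $(\rho,\phi)$ is a \emph{weak solution} on $[0,T)$ with datum $\rho_0$ if $0\leq\rho\leq1-\delta$ for some $\delta>0$, if $\phi(t)=\Phi[\rho(t)]$ for almost every $t$, and if $(\rho,m)$ is a motion with datum $\rho_0$, where $m=-\rho(1-\rho)^2\nabla\phi$.
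\end{definition}

The conditions on \eqref{eq:weak} express that mass is conserved, that nobody crosses a wall and that nobody enters through the exit. We denote by
\[
\cD=\{(\rho,m)\in(0,1)\times\R^d:\ |m|<\rho(1-\rho)\}
\]
the open convex region below the fundamental diagram.

\subsection{Hughes' model: results}\label{sec:results-hughes}

\begin{theorem}[Global existence]\label{th:existence}
Assume (H1)--(H2). Let $\rho_0$ be measurable, with $\rho_0=0$ outside $G$ and $\delta\leq\rho_0\leq1-\delta$ in $G$ for some $\delta>0$. There are a finite set $Z\subset G$ and infinitely many weak solutions on $[0,\infty)$ with datum $\rho_0$ such that $\rho$ vanishes outside $G$, and $\rho$ and $\nabla\phi$ are continuous on $(0,\infty)\times(G\setminus Z)$.
\end{theorem}

Case (a) is Theorem \ref{th:intro}. We deduce Theorem \ref{th:existence} from a more precise statement.

\begin{theorem}[Flexibility]\label{th:flexibility}
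Assume (H1)--(H2) and let $T\in(0,\infty]$. Let $(\bar\rho,\bar m)$ be a motion with datum $\rho_0$ which vanishes outside $G$. Suppose that on $(0,T)\times G$ it is smooth and takes its values in a compact subset of $\cD$. Then there are a finite set $Z\subset G$ and weak solutions $(\rho_j,\phi_j)_{j\geq1}$ on $[0,T)$ with datum $\rho_0$ and fluxes $m_j$ such that
\begin{itemize}
\item[(i)] $\rho_j$ vanishes outside $G$, and $\rho_j$ and $\nabla\phi_j$ are continuous on $(0,T)\times(G\setminus Z)$;
\item[(ii)] $\sup_j\|\rho_j\|_{L^\infty}<1$;
\item[(iii)] $(\rho_j,m_j)\to(\bar\rho,\bar m)$ weakly-$*$ in $L^\infty((0,T)\times\Omega)$.
\end{itemize}
\end{theorem}

The last result shows that non-uniqueness is not caused by the initial time, by the boundary or by the points of $Z$.

\begin{theorem}[Branching without shocks]\label{th:branching}
Assume (H1). Let $(\rho,\phi)$ be a weak solution which is smooth near a point $(t_0,x_0)\in(0,T)\times\Omega$ with $\rho(t_0,x_0)>0$. For $t_1>t_0$ close enough to $t_0$, there are infinitely many weak solutions $(\rho',\phi')$ on $[0,t_1)$ with the same datum such that
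\begin{itemize}
\item[(i)] $(\rho',\phi')=(\rho,\phi)$ wherever $t\leq t_0+|x-x_0|^2$;
\item[(ii)] $\rho'-\rho$ and $\nabla\phi'-\nabla\phi$ are continuous on $(0,t_1)\times\Omega$.
\end{itemize}
\end{theorem}

\begin{remark}
Let us comment on these statements.
\begin{itemize}
\item Every weak-$*$ limit of weak solutions is valued in $\overline\cD$, because this set is convex. Theorem \ref{th:flexibility} says that, inside the crowd, this is essentially the only constraint. The rule that pedestrians follow the quickest route leaves no trace in the limit.
\item The solutions of Theorems \ref{th:existence} and \ref{th:flexibility} take their initial and boundary data in the sense of \eqref{eq:weak}. We do not claim strong traces at $t=0$ or on $\partial G$.
\item Theorem \ref{th:branching} is false for $d=1$. Where $\partial_x\phi$ is continuous, $\rho$ then solves $\partial_t\rho\pm\partial_x(\rho(1-\rho))=0$. Continuous solutions of this equation are entropy solutions \cite{Dafermos}, hence locally unique.
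\end{itemize}
\end{remark}

\subsection{General fluxes: strategy and result}\label{sec:results-general}

We consider \eqref{eq:general} under one hypothesis.

\begin{itemize}
\item[(H3)] $Q_*\subset\R^d$ is open, and $F:\overline{Q_*}\to\R^{1+d}$ is bounded and uniformly continuous. There is no ball in $Q_*$ over which the graph of $F$ lies in an affine hyperplane.
\end{itemize}

Let $\cO\subset\R^{1+d}$ be open, with points $z=(t,x)$. A \emph{state} is a pair $U=(q,N)\in\R^d\times\R^{1+d}$, and we write $N=(\rho,m)$. A \emph{field} is a smooth pair $(\phi,N)$ on $\cO$ with $\dv_{t,x}N=0$. Its state at $z$ is $U(z)=(\nabla\phi(z),N(z))$. Solving \eqref{eq:general} amounts to bringing the state onto the graph of $F$. Subscripts denote sections of sets; for instance $\cQ_z=\{q:(z,q)\in\cQ\}$. Sections in the variable $N$ are called \emph{fibres}.

\begin{definition}\label{def:hull}
Let $Q\subset\R^d$ be open. A subset of $Q\times\R^{1+d}$ is \emph{$Q$-convex} if, whenever it contains $(q_0,N_0)$ and $(q_1,N_1)$ with $[q_0,q_1]\subset Q$, it contains the segment between them. For $Q\subset Q_*$, let $C(Q)$ be the smallest $Q$-convex and relatively closed subset of $Q\times\R^{1+d}$ that contains the graph of $F$ over $Q$. Let $H(Q)$ be the interior of $C(Q)$.
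\end{definition}

\begin{theorem}[Continuous solutions for general fluxes]\label{th:general}
Assume (H3). Let $\cQ\subset\cO\times Q_*$ be open and bounded in $q$. Let $(\bar\phi,\bar N)$ be a field whose state belongs to $H(\cQ_z)$ at every $z\in\cO$, and let $\eps:\cO\to(0,1]$ be continuous. Then there is a continuous function $\phi=\bar\phi+\psi$ on $\cO$ such that
\begin{itemize}
\item[(i)] $\nabla\phi$ is continuous on $\cO$, and $\nabla\phi(z)\in\overline{\cQ_z}$;
\item[(ii)] $|\psi|\leq\eps$, and the extension of $\psi$ by zero is Lipschitz in $x$;
\item[(iii)] for all $\zeta\in C_c^\infty(\R^{1+d})$ and $Y\in C_c^\infty(\R^{1+d};\R^{1+d})$,
\[
\int_\cO\big(F(\nabla\phi)-\bar N\big)\cdot\nabla_{t,x}\zeta\,dz=0,\qquad
\Big|\int_\cO\big(F(\nabla\phi)-\bar N\big)\cdot Y\,dz\Big|\leq\int_\cO\eps\,|\nabla_{t,x}Y|\,dz .
\]
\end{itemize}
\end{theorem}

Let us explain the difficulty. A plane wave with phase $\nu\cdot z$ leaves $\nu\cdot N$ unchanged, and if it is continuous then its $q$-component passes through its mean value. At such points the defect $\nu\cdot(N-F(q))$ is what it was before. Thus a single wave never removes the defect in the uniform norm, and several directions have to cooperate.

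We do not arrange these directions by hand. Instead we take a maximal open set of states from which a given target can be reached, and we show that it is $Q$-convex. The point is that the set can be enlarged wherever a smooth non-convex hypersurface touches it from inside, by a wave that is transverse to this hypersurface. Such a wave exists because $d\geq2$. The argument is modelled on the continuity principle in several complex variables \cite{Hormander}.

\section{The general framework: continuous solutions}\label{sec:general}

\subsection{Preliminaries: reducible sets}

Let $\eps$ be a positive continuous function on $\cO$. An \emph{$\eps$-modification} of a field $(\phi,N)$ is a field
\[
(\phi+\psi,\ N+\dv_{t,x}A),
\]
where the function $\psi$ and the antisymmetric matrix $A$ are smooth, compactly supported in $\cO$, and satisfy $|\psi|+|A|\leq\eps$. We say that a field \emph{lies in} $\cW\subset\cO\times\R^d\times\R^{1+d}$ if $(z,U(z))\in\cW$ for all $z$. To each $\nu=(\tau,\xi)\in\R^{1+d}\setminus\{0\}$ we associate the space of plane-wave amplitudes
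\[
P_\nu=\{(s\xi,n):\ s\in\R,\ n\in\nu^\perp\}.
\]

\begin{lemma}[One wave]\label{lem:wave}
Let $\cW$ be open, let $P$ be a subspace of some $P_\nu$, and let $U$ be the state of a field. Suppose that $\beta:\cO\to P$ is continuous with compact support, and that for every $z$:
\begin{itemize}
\item[(i)] $U(z)+\beta(z)\in\cW_z$;
\item[(ii)] $U(z)$ belongs to the convex hull of the connected component of $\cW_z\cap(U(z)+P)$ that contains $U(z)+\beta(z)$.
\end{itemize}
Then, for every $\eps$, the field has an $\eps$-modification lying in $\cW$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:loops} provides a smooth map $\gamma=(g\xi,n):\cO\times\T\to P$, compactly supported and of mean zero in $\theta\in\T$, such that $U(z)+\gamma(z,\theta)\in\cW_z$. If $\xi=0$ we take $g=0$. Let $\hat g$ and $\hat n$ be the primitives of $g$ and $n$ in $\theta$ with mean zero, and set
\[
\psi(z)=\frac1\lambda\,\hat g(z,\lambda\nu\cdot z),\qquad
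A(z)=\frac1{\lambda|\nu|^2}\,(\hat n\otimes\nu-\nu\otimes\hat n)(z,\lambda\nu\cdot z).
\]
Since $n\cdot\nu=0$, the new state is $U(z)+\gamma(z,\lambda\nu\cdot z)+O(1/\lambda)$. The error is supported in a fixed compact set, so it suffices to take $\lambda$ large.
\end{proof}

In this subsection and the next, we fix an open set $\cQ\subset\cO\times\R^d$ and an open \emph{target} $\cU\subset\cQ\times\R^{1+d}$. We assume that the fibre $\cU_{z,q}$ is nonempty and convex for every $(z,q)\in\cQ$.

\begin{definition}
An open set $\cW$ with $\cU\subset\cW\subset\cQ\times\R^{1+d}$ is \emph{reducible} if every field that lies in $\cW$, and lies in $\cU$ outside a compact subset of $\cO$, has for every $\eps$ an $\eps$-modification lying in $\cU$.
\end{definition}

An open set between $\cU$ and a reducible set is reducible. Moreover, modifications can be composed. To prove that a set is reducible, it is therefore enough to modify the fields in question into a set already known to be reducible.

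A partition of unity gives a continuous selection $N^0(z,q)\in\cU_{z,q}$. Choose a continuous $r^0>0$ on $\cQ$ such that the closed ball with centre $N^0(z,q)$ and radius $r^0(z,q)$ is contained in $\cU_{z,q}$. We call the corresponding open ball the \emph{core} at $(z,q)$. We call a set \emph{starred} if each of its fibres is star-shaped with respect to every point of the core.

The set $\cU$ is starred and reducible. The union of a chain of starred reducible sets is starred. It is also reducible, because the graph of a state over a compact set is contained in one member of the chain. By Zorn's lemma, there is a maximal starred reducible set. From now on we denote it by $\cW$.

\subsection{Convexity of a maximal reducible set}

This subsection proves the following.

\begin{prop}\label{prop:convex}
For every $z\in\cO$, the set $\cW_z$ is $\cQ_z$-convex.
\end{prop}

We begin with the fibres.

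\begin{lemma}\label{lem:fibres}
The fibres $\cW_{z,q}$ are convex.
\end{lemma}

\begin{proof}
Fix $\nu\neq0$. Let $\cW^\nu$ be the union of $\cW$ and of the set of $(z,q,N)$ such that the hyperplane $N+\nu^\perp$ meets the core and
\[
N\in\conv\big(\cW_{z,q}\cap(N+\nu^\perp)\big).
\]
This set is open. It is starred, because a homothety of ratio in $(0,1)$ centred in the core maps the core and the fibre $\cW_{z,q}$ into themselves and preserves the direction of hyperplanes.

We claim that $\cW^\nu$ is reducible. Take a field lying in $\cW^\nu$, and in $\cU$ outside a compact set. Then $E=\{z:U(z)\notin\cW_z\}$ is compact. Let $c(z)$ be the orthogonal projection of $N^0(z,\nabla\phi(z))$ on $N(z)+\nu^\perp$. It belongs to the core for $z$ in an open neighbourhood $E'$ of $E$. Choose $\chi\in C_c(E';[0,1])$ equal to $1$ on $E$, and set
\[
P=\{0\}\times\nu^\perp,\qquad \beta=\big(0,\ \chi\,(c-N)\big).
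\]
For $z\in E'$, the section of the fibre by $N(z)+\nu^\perp$ is star-shaped about $c(z)$, hence connected. For $z\in E$ its convex hull contains $N(z)$. For $z\notin E$ the whole segment from $U(z)$ to $U(z)+\beta(z)$ lies in $\cW_z$. Lemma \ref{lem:wave} thus modifies the field into $\cW$, which proves the claim.

By maximality, $\cW^\nu=\cW$ for all $\nu$. Since $1+d\geq3$, any two points of a fibre lie in a common hyperplane with the centre of the core. The segment between them is therefore in the fibre.
\end{proof}

Next we let $q$ oscillate. Fix $z_0\in\cO$, and write $W=\cW_{z_0}$ and $Q=\cQ_{z_0}$.

\begin{lemma}[Contact from inside]\label{lem:contact}
Let $U_0\in(Q\times\R^{1+d})\setminus W$, and let $D$ be a smooth function near $U_0$ with
\[
D(U_0)=0,\qquad \nabla_ND(U_0)\neq0,\qquad \{D<0\}\subset W\ \text{ near }U_0 .
\]
Then the Hessian $D''(U_0)$ is non-negative on the hyperplane $\Pi=\ker D'(U_0)$.
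\end{lemma}

\begin{proof}
Suppose that $D''(U_0)$ is negative on some vector of $\Pi$. In the first two steps we assume that $\Pi$ is not the hyperplane $\{\rho=0\}$.

\medskip
\noindent\textbf{Step 1: a loop around $U_0$.}
Write the vectors of $\Pi$ as $V=(\xi,n)$, with $n=(n_\rho,n_m)$. The condition $n_\rho=0$ defines a proper subspace of $\Pi$. So does the condition $\xi\in\R\nabla_mD(U_0)$: indeed $d\geq2$, and $V\mapsto\xi$ maps $\Pi$ onto $\R^d$ because $\nabla_ND(U_0)\neq0$. We can thus choose $V\in\Pi$ outside both subspaces with $D''(U_0)(V,V)=-4c<0$.

Set $\nu=(-\xi\cdot n_m/n_\rho,\ \xi)$. Then $V\in P_\nu$, and $\nu$ is not parallel to $\nabla_ND(U_0)$. Hence there is $V'\in\{0\}\times\nu^\perp$ with $D'(U_0)V'=1$. The loop
\[
\ell(\theta)=h\cos\theta\;V+ch^2\cos2\theta\;V'
\]
takes its values in $P_\nu$ and has mean zero. By Taylor's formula,
\[
D(U_0+\ell(\theta))=ch^2(\cos2\theta-2\cos^2\theta)+O(h^3)=-ch^2+O(h^3).
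\]
We fix $h>0$ so small that $U_0+\ell$ lies in $W$. Observe that $\ell(\pi/2)=-ch^2V'$ has no $q$-component.

\medskip
\noindent\textbf{Step 2: enlargement of $\cW$.}
Let $B_r$ be the open ball of radius $r$ about $(z_0,U_0)$. Choose $r$ so small that $\overline{B_{2r}}\subset\cQ\times\R^{1+d}$, and that $U+\ell$ lies in $\cW_z$ for all $(z,U)\in B_{2r}$. Let $\chi\in C_c(B_{2r};[0,1])$ be equal to $1$ on $B_r$. Given a field lying in $\cW\cup B_r$, set
\[
\beta(z)=\chi(z,U(z))\,\ell(\pi/2).
\]
If $(z,U(z))\in B_r$, the loop $U(z)+\ell$ shows that the hypotheses of Lemma \ref{lem:wave} hold at $z$, with $P=P_\nu$. Otherwise $U(z)\in\cW_z$, and Lemma \ref{lem:fibres} shows that the segment from $U(z)$ to $U(z)+\beta(z)$ is in $\cW_z$. The hypotheses then hold again. Hence $\cW\cup B_r$ is reducible.

It remains to find a starred set inside it. Write $U_0=(q_0,N_0)$. As $U_0-sV'\in W$ for small $s>0$, the point $N_0$ is in the closure of the open convex set $W_{q_0}$. The segments from $N_0$ to the closed core are therefore contained in $W_{q_0}\cup\{N_0\}$. By compactness, for small $r'>0$ the open set
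\[
\cV=\{(z,q,(1-s)N+sN'):\ (z,q,N)\in B_{r'},\ N'\text{ in the core at }(z,q),\ 0\leq s<1\}
\]
is contained in $\cW\cup B_r$. Thus $\cW\cup\cV$ is reducible. It is starred and contains $(z_0,U_0)$, which contradicts the maximality of $\cW$.

\medskip
\noindent\textbf{Step 3: the case $\Pi=\{\rho=0\}$.}
We move the point of contact. Let $V\in\Pi$ be a negative direction, and let $e_\rho$ be the unit vector of the $\rho$-axis. Write $U=U_0+\varrho e_\rho+sV+y$, with $y$ in a complement of $V$ in $\Pi$. By Taylor's formula, there are $\kappa\neq0$ and $c,M>0$ such that, on a small closed ball $B$ about $U_0$,
\[
D\leq\tilde D:=\kappa\varrho-2cs^2+M(\varrho^2+|y|^2).
\]
In particular $\tilde D\geq0$ on the compact set $B\setminus W$. For small $a\neq0$, let $U_a$ be a minimum point on $B\setminus W$ of
\[
D_a=\kappa\varrho-c(s-a)^2+(M+1)(\varrho^2+|y|^2).
\]
On this set $D_0\geq cs^2+\varrho^2+|y|^2$, so $U_a\to U_0$ as $a\to0$. Moreover $D_a(U_a)\leq D_a(U_0)<0$. At points with $s=a$ we have $D_a\geq\tilde D$, and therefore $s\neq a$ at $U_a$.

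It follows that $\partial_sD_a(U_a)$ is nonzero and tends to $0$, while $\partial_\varrho D_a(U_a)\to\kappa$. The kernel of $D_a'(U_a)$ is thus different from $\{\rho=0\}$. It contains the vector $V-(\partial_sD_a/\partial_\varrho D_a)(U_a)\,e_\rho$, on which $D_a''$ is negative for small $a$. Steps 1 and 2, applied to $D_a-D_a(U_a)$ at $U_a$, give a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Let $(q_0,N_0)$ and $(q_1,N_1)$ be in $W$, with $[q_0,q_1]\subset Q$. By Lemma \ref{lem:fibres} we may suppose that $q_0\neq q_1$. We join the two points by a curve in $W$ and straighten this curve by the heat flow.

Write $q=q_0+s(q_1-q_0)+y$ with $y\perp q_1-q_0$, and let $\Lambda(s)=(1-s)N_0+sN_1$. The set $W$ is open and has nonempty convex fibres. A partition of unity thus gives a continuous curve $N(s)\in W_{q_0+s(q_1-q_0)}$ from $N_0$ to $N_1$. After a small uniform perturbation, we may assume that $N-\Lambda$ is a finite sum $\sum_kc_k\sin(k\pi s)$. Choose $r>0$ such that $(q,N')\in W$ whenever $s\in[0,1]$, $|y|\leq r$ and $|N'-N(s)|\leq2r$. For $\theta\geq0$, set
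\begin{gather*}
\Psi(\theta,s,y)=\Lambda(s)+\sum_kc_k\,e^{-k^2\pi^2\theta(r^2-|y|^2)}\sin(k\pi s),\\
D(\theta,q,N')=|N'-\Psi(\theta,s,y)|-r(1+e^{-\theta}).
\end{gather*}
Then $\partial_\theta\Psi=(r^2-|y|^2)\,\partial_s^2\Psi$. Consider the compact tubes
\[
T_\theta=\{(q,N'):\ s\in[0,1],\ |y|\leq r,\ D(\theta,q,N')\leq0\}.
\]
The tube $T_0$ is contained in $W$. So is the part of every $T_\theta$ on which $s\in\{0,1\}$ or $|y|=r$, because there $\Psi=N(s)$.

Suppose that some tube leaves $W$. Then there are a first time $\theta_*>0$ and a point $U_*=(q_*,N_*)\in T_{\theta_*}\setminus W$. At this point $0<s<1$ and $|y|<r$. Nearby points with $D(\theta_*,\cdot)<0$ belong to earlier tubes, hence to $W$. In particular $D(\theta_*,U_*)=0$, and $D$ is smooth near this point. Its gradient in $N'$ is the unit vector $\omega$ in the direction of $N_*-\Psi$. Since $D(\theta,U_*)>0$ for $\theta<\theta_*$, we have
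\[
0\geq\partial_\theta D(\theta_*,U_*)=-(r^2-|y|^2)\,\omega\cdot\partial_s^2\Psi+re^{-\theta_*}.
\]
Hence $\omega\cdot\partial_s^2\Psi>0$. On the other hand, for $V=(q_1-q_0,\partial_s\Psi)$,
\[
D(\theta_*,U_*+hV)=-\frac{h^2}2\,\omega\cdot\partial_s^2\Psi+O(h^3).
\]
This contradicts Lemma \ref{lem:contact}.

All the tubes are therefore contained in $W$. For large $\theta$ we have $|\Psi(\theta,s,0)-\Lambda(s)|\leq r$ on $[0,1]$, so that $T_\theta$ contains the required segment.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}

We first collect the properties of the sets $H(Q)$.

\begin{lemma}\label{lem:hull}
Assume (H3), and let $Q\subset Q_*$ be open.
\begin{itemize}
\item[(a)] $H(Q)$ is $Q$-convex and increases with $Q$. Its closure contains the graph of $F$ over $Q$. Its fibre over each $q\in Q$ is nonempty, convex and contained in $\overline{\conv}\,F(Q)$.
\item[(b)] If $W\subset Q\times\R^{1+d}$ is open and $Q$-convex, and its closure contains the graph of $F$ over $Q$, then $H(Q)\subset W$.
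\item[(c)] If $Q$ is the union of an increasing sequence of open sets $Q_j$, then $H(Q)=\bigcup_jH(Q_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B\subset Q$ be nonempty, open and convex. Note that every segment in $Q$ has such a neighbourhood.

The part of $C(Q)$ over $B$ is convex and projects onto $B$. By (H3) it has nonempty interior. This interior is therefore convex, dense in it, and projects onto $B$. The monotonicity and the bound on the fibres follow from the minimality of $C(Q)$. This proves (a).

In (b), the part of $W$ over $B$ is open and convex. Its closure is thus convex, and has this part as its interior. Hence the relative closure of $W$ is $Q$-convex and has interior $W$. It contains $C(Q)$ by minimality, which gives (b).

Finally, (c) follows from (a) and from (b) applied to $\bigcup_jH(Q_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Suppose that $|q|<L$ on $\cQ$, and let $(E_k)_{k\geq1}$ be an exhaustion of $\cO$ by compact sets. Choose positive continuous functions $r_k$ on $\cO$ with $r_k\leq1/k$ on $E_k$ and $r_k>2L$ outside a compact set.

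We construct decreasing open sets $\cQ^k$ and fields $(\phi_k,N_k)$ whose states satisfy $U_k(z)\in H(\cQ^k_z)$. We start from $\cQ^0=\cQ$ and $(\bar\phi,\bar N)$. Given these objects at rank $k-1$, consider the target
\[
\cU=\big\{(z,q,N):\ (z,q)\in\cQ^{k-1},\ (q,N)\in H\big(\cQ^{k-1}_z\cap B(q,r_k(z))\big)\big\}.
\]
Its fibres are nonempty and convex by Lemma \ref{lem:hull}(a). It is open. Indeed, if $(z,q,N)\in\cU$, then by (c) the state $(q,N)$ belongs to $H(Q')$ for some open set $Q'$ compactly contained in $\cQ^{k-1}_z\cap B(q,r_k(z))$, and this inclusion persists for nearby $(z,q)$. By (a), applied to small balls about $q$, the closure of $\cU_z$ contains the graph of $F$ over $\cQ^{k-1}_z$.

Let $\cW$ be a maximal starred reducible set for this target. Proposition \ref{prop:convex} and Lemma \ref{lem:hull}(b) give $H(\cQ^{k-1}_z)\subset\cW_z$. The field $(\phi_{k-1},N_{k-1})$ therefore lies in $\cW$, and it lies in $\cU$ wherever $r_k>2L$. Hence it has a $2^{-k}\eps$-modification $(\phi_k,N_k)$ lying in $\cU$. We complete the induction by setting
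\[
\cQ^k=\{(z,q)\in\cQ^{k-1}:\ |q-\nabla\phi_k(z)|<r_k(z)\}.
\]

The functions $\phi_k$ converge uniformly to some $\phi$ with $|\phi-\bar\phi|\leq\eps$. For $z\in E_k$, the set $\cQ^k_z$ has diameter at most $2/k$ and contains $\nabla\phi_j(z)$ for all $j\geq k$. Thus $\nabla\phi_k\to\nabla\phi$ locally uniformly, which proves (i). The functions $\phi_k-\bar\phi$ have compact support and their gradients are bounded by $2L$, which proves (ii).

By Lemma \ref{lem:hull}(a), the $N_k$ are uniformly bounded and converge pointwise to $F(\nabla\phi)$. Moreover $N_k-\bar N=\dv_{t,x}A_k$, where $A_k$ is antisymmetric, compactly supported and bounded by $\eps$. Integration by parts gives (iii) with $N_k$ in place of $F(\nabla\phi)$, and we conclude by dominated convergence.
\end{proof}

\section{Hughes' model: proofs of the results in Section \ref{sec:results-hughes}}\label{sec:hughes}

From now on $F$ is given by \eqref{eq:F} and $Q_*=\{|q|>1\}$. We write $p=|q|$ and $a(p)=p^{-2}-p^{-3}$. Let us check (H3). An affine relation on the graph of $F$ over a ball has the form
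\[
\alpha+\tau(1-1/p)+(\xi'-a(p)\xi)\cdot q=0 .
\]
By analyticity it holds on the connected set $Q_*$. Its even and odd parts in $q$ then vanish separately. Since neither $1/p$ nor $a(p)$ is constant, all the coefficients are zero.

\subsection{The relaxed states}

The first lemma says that a steep potential is compatible with any flux below the fundamental diagram, whatever its direction.

\begin{lemma}\label{lem:steep}
If $(\rho,m)\in\cD$ and $|q|>8/(1-\rho)$, then $(q,\rho,m)\in H(Q_*)$.
\end{lemma}

\begin{proof}
Write $C=C(Q_*)$. We first show that
\begin{equation}\label{eq:ray}
(q',N)\in C\ \text{ and }\ q''\cdot q'\geq|q'|^2\quad\Longrightarrow\quad(q'',N)\in C.
\end{equation}
The ray $q_S=q'+S(q''-q')$, $S\geq0$, satisfies $|q_S|\geq|q'|$, so it stays in $Q_*$. For $S>1$, the set $C$ therefore contains
\[
\Big(1-\frac1S\Big)(q',N)+\frac1S\,(q_S,F(q_S))=\Big(q'',\ N+\frac{F(q_S)-N}S\Big).
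\]
As $F$ is bounded, \eqref{eq:ray} follows by letting $S\to\infty$.

Let $q'$ be any vector of norm $1/(1-\rho)$. We can go from $q'$ to $q$ in three steps, each of which turns by at most $\pi/3$ and at least doubles the norm. Each step satisfies the condition in \eqref{eq:ray}, so $F(q')\in C_q$. Thus the convex set $C_q$ contains the sphere $\{\rho\}\times\{|m'|=\rho(1-\rho)\}$, and hence the point $(\rho,m)$. Since the conditions of the lemma are open, the state belongs to the interior of $C$.
\end{proof}

The second lemma says that the flux can be slightly lowered by small oscillations.

\begin{lemma}\label{lem:small}
Let $E\subset Q_*$ be compact. There is $\kappa>0$ with the following property. If $q\in E$, $0<\vartheta\leq\kappa$ and $|\sigma|\leq\kappa\vartheta$, and if $e=q/p$ and $s=(4p^3\vartheta)^{1/2}$, then $B(q,2s)\subset Q_*$ and
\[
\big(q,\ F(q)+(\sigma,\vartheta e)\big)\in H(B(q,2s)).
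\]
\end{lemma}

\begin{proof}
The inclusion is clear for small $\kappa$. Write $C=C(B(q,2s))$ and $H=H(B(q,2s))$; both sets are convex. Consider the affine plane
\[
\Sigma=\{(q,\ F(q)+(\sigma',\vartheta'e)):\ (\sigma',\vartheta')\in\R^2\}.
\]
Let $R$ be the orthogonal map that fixes $e$ and equals $-\mathrm{Id}$ on $e^\perp$. The nonempty convex fibre $H_q$ is invariant under $(\rho,m)\mapsto(\rho,Rm)$. Hence $\Sigma$ meets $H$, and so $H\cap\Sigma$ is the interior of $C\cap\Sigma$ in $\Sigma$.

Let $e'\perp e$ be a unit vector. The set $C\cap\Sigma$ contains $(q,F(q))$, and it contains the midpoints of the chords of the graph over $q\pm se$ and over $q\pm se'$. In the coordinates $(\sigma',\vartheta')$, these three points are $0$, $\frac{s^2}2w_1+O(s^4)$ and $\frac{s^2}2w_2+O(s^4)$, where
\[
w_1=(-2p^{-3},\ -2p^{-3}+6p^{-4}),\qquad w_2=(p^{-3},\ 2p^{-3}-3p^{-4}).
\]
These vectors are independent, and $w_1+2w_2=(0,2p^{-3})$. Therefore
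\[
(0,\vartheta)=\frac14\cdot\frac{s^2}2w_1+\frac12\cdot\frac{s^2}2w_2 .
\]
For small $\kappa$, uniformly in $q\in E$, the point $(\sigma,\vartheta)$ is thus interior to the triangle formed by the three points.
\end{proof}

\subsection{The exit time}

We need a steep potential with no interior local minimum. We use the torsion function $b\in C^\infty(\overline G)$, defined by $-\Delta b=1$ in $G$ and $b=0$ on $\partial G$. It is positive in $G$, and $\nabla b\neq0$ on $\partial G$ by Hopf's lemma. We also fix a smooth probability density $\eta$ supported in the unit ball of $\R^d$.

\begin{lemma}\label{lem:potential}
There is a finite set $Z\subset G$ with the following property. For every Lipschitz function $g$ on $\partial G$ and every $K>0$, there is a function $\bar\phi$, Lipschitz on $\overline G$ and smooth in $G\setminus Z$, such that
\begin{itemize}
\item[(i)] $\bar\phi=g$ on $\partial G$, and $|\nabla\bar\phi|\geq K$ in $G\setminus Z$;
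\item[(ii)] for each $y\in Z$ there is a unit vector $e$ with $\bar\phi(y+se)\leq\bar\phi(y)-s$ for small $s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(G)$ be equal to $1$ near the critical set of $b$. By Sard's theorem, $\nabla b$ has arbitrarily small regular values $\xi$. For such a $\xi$, the function $b_1=b-\chi\,\xi\cdot x$ satisfies $\Delta b_1<0$, and its critical points are nondegenerate and form a finite set $Z\subset G$. At each of them the Hessian has a negative eigenvalue.

Take $s_0>0$ small. Let $k$ be smooth on $(0,\infty)$, with $k'>0$, $k(s)=\sqrt s$ near $0$, and $k(s)=s$ for $s\geq s_0/2$. Define a homeomorphism $X$ of $\overline G$ by $X(y+se)=y+k(s)e$ for $y\in Z$, $|e|=1$ and $0\leq s<s_0$, and by $X(x)=x$ elsewhere. At small distance $s$ from $Z$, the singular values of $\nabla X$ are comparable to $s^{-1/2}$, while $|\nabla b_1\circ X|$ is comparable to $s^{1/2}$. The gradient of $b_1\circ X$ is therefore bounded above and below in norm on $G\setminus Z$. Moreover, $b_1\circ X$ decreases at a linear rate from each $y\in Z$ along an eigenvector with negative eigenvalue.

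Extend $g$ to a Lipschitz function on $\R^d$, and set $\tilde g(x)=\int g(x+b(x)w)\,\eta(w)\,dw$. This function is Lipschitz on $\overline G$, smooth in $G$ and equal to $g$ on $\partial G$. We take $\bar\phi=\tilde g+M\,b_1\circ X$ with $M$ large.
\end{proof}

The next lemma is where the continuity of the gradient is used.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $Z\subset G$ be finite, and let $\phi$ and $u$ be Lipschitz on $\overline G$. Suppose that $\phi$ is $C^1$ with $|\nabla\phi|\geq1$ in $G\setminus Z$, and that no point of $Z$ is a local minimum of $\phi$. If $|\nabla u|\leq|\nabla\phi|$ almost everywhere and $u\leq\phi$ on $\partial G$, then $u\leq\phi$ in $G$.
\end{lemma}

\begin{proof}
Let $x\in G\setminus Z$. Peano's theorem gives a maximal solution in $G\setminus Z$ of $\dot x=-\nabla\phi/|\nabla\phi|$ starting from $x$. Along it, $\phi$ decreases at rate $|\nabla\phi|\geq1$. The curve thus has finite length, and it ends at a point of $Z\cup\partial G$. Since $|\nabla\phi|$ is continuous near the curve, $u$ decreases along it at rate at most $|\nabla\phi|$. Hence $u-\phi$ is non-decreasing along the curve, and
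\begin{equation}\label{eq:descent}
(u-\phi)(x)\leq\max\big(\{0\}\cup\{(u-\phi)(y):\ y\in Z,\ \phi(y)<\phi(x)\}\big).
\end{equation}
Each point of $Z$ is a limit of points of $G\setminus Z$ at which $\phi$ is strictly smaller. So \eqref{eq:descent} also holds for $x\in Z$. Going through $Z$ in order of increasing $\phi$, we obtain $u\leq\phi$ on $Z$, and then everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{th:flexibility}}\mbox{}

\medskip
\noindent\textbf{Step 1: the starting field.}
In case (a) of (H2), let $g=0$. In case (b), let $g$ be the geodesic distance to $\Gamma$ in the connected Lipschitz domain $\Omega\setminus\overline G$. It is Lipschitz up to the boundary, and $|\nabla g|=1$ almost everywhere. It dominates every Lipschitz function $u$ on this domain with $|\nabla u|\leq1$ and $u=0$ on $\Gamma$.

Take $Z$ and $\bar\phi$ from Lemma \ref{lem:potential}, with $K>8/(1-\sup\bar\rho)$. Set
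\[
\cO=(0,T)\times(G\setminus Z),\qquad\bar N=(\bar\rho,\bar m).
\]
Then $(\bar\phi,\bar N)$ is a field on $\cO$. By Lemma \ref{lem:steep}, its state stays in a compact subset of $H(Q_*)$. By Lemma \ref{lem:hull}(c), it stays in $H(Q_L)$ for some annulus $Q_L=\{1<|q|<L\}$.

\medskip
\noindent\textbf{Step 2: conservation of mass.}
Apply Theorem \ref{th:general} with $\cQ=\cO\times Q_L$ and
\[
\eps(t,x)=\frac1j\min\{1,\ \dist(x,Z\cup\partial G)^2\}.
\]
This gives functions $\phi_j$ on $\cO$. We extend them by continuity to $Z$, and by $g$ outside $G$. For every $t$, the function $\phi_j(t)$ is Lipschitz on $\overline\Omega$ and vanishes on $\Gamma$. Set $(\rho_j,m_j)=F(\nabla\phi_j)$ in $\cO$, and $(\rho_j,m_j)=0$ elsewhere. Then $0\leq\rho_j\leq1-1/L$, and almost everywhere in $\Omega$,
\[
(1-\rho_j)|\nabla\phi_j|=1,\qquad m_j=-\rho_j(1-\rho_j)^2\nabla\phi_j .
\]
Assertions (i) and (ii) hold by construction. By the first part of Theorem \ref{th:general}(iii), the quantity \eqref{eq:weak} is the same for $(\rho_j,m_j)$ as for $(\bar\rho,\bar m)$. Thus $(\rho_j,m_j)$ is a motion with datum $\rho_0$. The second part, together with the uniform bound, gives the weak-$*$ convergence.

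\medskip
\noindent\textbf{Step 3: identification of the exit time.}
Fix $t\in(0,T)$. The function $\phi_j(t)$ is admissible for $\rho_j(t)$. Since $|\phi_j-\bar\phi|\leq\dist(x,Z)^2$, Lemma \ref{lem:potential}(ii) shows that no point of $Z$ is a local minimum of $\phi_j(t)$. Let $u$ be any admissible function. By Step 1, $u\leq g=\phi_j(t)$ on $\overline\Omega\setminus G$. Lemma \ref{lem:comparison} then gives $u\leq\phi_j(t)$ in $G$. Hence $\phi_j(t)=\Phi[\rho_j(t)]$. \qed

\subsection{Proof of Theorem \ref{th:existence}}

We need one motion to which Theorem \ref{th:flexibility} applies. Extend $b$ by zero, and let $\sigma(t)=\sigma_0(1-e^{-t})$ with $\sigma_0>0$ small. For $|w|\leq1$, the map
\[
X_{t,w}(x)=x+\sigma(t)\,b(x)\,w
\]
is a bi-Lipschitz homeomorphism of $\R^d$, equal to the identity outside $G$, with Jacobian $1+O(\sigma_0)$. We average the push-forwards of $\rho_0$ and of the associated fluxes:
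\[
(\bar\rho,\bar m)(t)=\int(X_{t,w})_\#\big(\rho_0,\ \sigma'(t)\,b\,\rho_0\,w\big)\,\eta(w)\,dw .
\]
For this pair, the quantity \eqref{eq:weak} vanishes for every $\zeta$. For small $\sigma_0$ we have $\delta/2\leq\bar\rho\leq1-\delta/2$ and $|\bar m|\leq C\sigma_0$ in $G$, so the values lie in a compact subset of $\cD$. Finally,
\[
\bar\rho(t,x)=\int_G\frac{\rho_0(x')}{(\sigma(t)b(x'))^d}\ \eta\Big(\frac{x-x'}{\sigma(t)b(x')}\Big)\,dx',
\]
and $\bar m$ is given by a similar formula. Only points $x'$ with $b(x')\geq b(x)/2$ contribute to these integrals. Both functions are therefore smooth on $(0,\infty)\times G$.

Theorem \ref{th:flexibility} now provides global weak solutions with the stated properties that converge to $(\bar\rho,\bar m)$. None of them is equal to the limit, because $|m_j|=\rho_j(1-\rho_j)$. Hence infinitely many of them are distinct. \qed

\begin{remark}
In the solutions just constructed, nobody ever leaves. Other choices of motion give other behaviours. In case (a) with $\rho_0$ constant, for instance, one can take $\bar\rho=\rho_0-h(t)$ and $\bar m=-h'(t)\nabla b$, where $h$ increases slowly enough from $0$ to any value below $\rho_0$. The corresponding solutions evacuate all but an arbitrarily small part of the crowd.
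\end{remark}

\subsection{Proof of Theorem \ref{th:branching}}\mbox{}

\medskip
\noindent\textbf{Step 1: the starting field.}
Near $(t_0,x_0)$ we have $(1-\rho)|\nabla\phi|=1$. Indeed, if the inequality were strict on an open set, adding a small bump to $\phi(t)$ would contradict its maximality. Thus $q=\nabla\phi$ is valued in a compact subset of $Q_*$ near this point, and $(\rho,m)=F(q)$. Put $e=q/|q|$, and
\[
\vartheta(t,x)=t-t_0-|x-x_0|^2,\qquad\cO=\{\vartheta>0,\ t<t_1\}.
\]
On $\cO$, define
\[
\sigma(t,x)=-\int_{t_0+|x-x_0|^2}^t\dv(\vartheta e)(t',x)\,dt',\qquad\bar N=F(q)+(\sigma,\vartheta e).
\]
The vector field $(\sigma,\vartheta e)$ is smooth up to the boundary, has zero space-time divergence, and vanishes on $\{\vartheta=0\}$. Since $|\dv(\vartheta e)|\leq C\sqrt{t_1-t_0}$ on $\cO$, we have $|\sigma|\leq C\sqrt{t_1-t_0}\,\vartheta$. For $t_1$ close to $t_0$, Lemma \ref{lem:small} thus shows that the state of the field $(\phi,\bar N)$ belongs to $H(\cQ_z)$, where
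\[
\cQ_z=B\big(q(z),\ 4|q(z)|^{3/2}\vartheta(z)^{1/2}\big).
\]

\medskip
\noindent\textbf{Step 2: the new solution.}
Apply Theorem \ref{th:general} with $\eps=\vartheta/j$. Let $\phi'=\phi+\psi$, with $\psi$ extended by zero. Set $(\rho',m')=F(\nabla\phi')$ in $\cO$, and $(\rho',m')=(\rho,m)$ elsewhere. Since $|\nabla\psi|\leq C\vartheta^{1/2}$ in $\cO$, assertions (i) and (ii) hold. By Step 1 and Theorem \ref{th:general}(iii), the quantity \eqref{eq:weak} on $[0,t_1)$ is the same for $(\rho',m')$ as for $(\rho,m)$.

As $j\to\infty$, the pairs $(\rho',m')$ converge weakly on $\cO$ to $\bar N$. They are valued in $\partial\cD$, whereas $\bar N$ is valued in $\cD$, because the fibres of $H(\cQ_z)$ are open subsets of $\overline\cD$. Hence infinitely many of them are distinct.

\medskip
\noindent\textbf{Step 3: identification of the exit time.}
Fix $t\in(t_0,t_1)$ such that $\phi(t)=\Phi[\rho(t)]$, and omit $t$ from the notation. Let $B$ be the closed ball with centre $x_0$ and radius $\sqrt{t-t_0}$. The function $\phi'$ is admissible for $\rho'$, and it is $C^1$ near $B$.

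Suppose that it is not maximal. Then there are $u$ admissible for $\rho'$ and $\lambda\in(0,1)$ such that $M=\max_{\overline\Omega}(\lambda u-\phi')>0$. This maximum is not attained on $\Gamma$. Nor is it attained in $B$: near $B$ we have $|\nabla u|\leq|\nabla\phi'|$ with a continuous right-hand side, so $\lambda u-\phi'$ increases strictly in the direction $-\nabla\phi'$. For small $h>0$ we thus have $\lambda u-M+h<\phi'$ near $B\cup\Gamma$.

Define $u'=\phi$ on $B$, and $u'=\max(\phi,\lambda u-M+h)$ outside $B$. Since $(\rho',\phi')=(\rho,\phi)$ outside $B$, the function $u'$ equals $\phi$ near $B\cup\Gamma$ and is admissible for $\rho$. It exceeds $\phi$ at a point where $M$ is attained. This contradicts $\phi=\Phi[\rho]$. \qed

\appendix

\section{A known result on convex integration}\label{sec:appendix}

The following is a compactly supported form of Gromov's fundamental lemma \cite[Section 2.4]{Gromov}; see also \cite{Spring}. We include the standard proof. Here $\T=\R/\mathbb Z$.

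\begin{lemma}\label{lem:loops}
Let $P$ be a finite-dimensional vector space, let $\cR\subset\cO\times P$ be open, and let $\beta:\cO\to P$ be continuous with compact support. Suppose that for every $z$ we have $\beta(z)\in\cR_z$, and that $0$ is in the convex hull of the component of $\cR_z$ containing $\beta(z)$. Then there is $\gamma\in C_c^\infty(\cO\times\T;P)$ such that
\[
\gamma(z,\theta)\in\cR_z\quad\text{for all }(z,\theta),\qquad\int_\T\gamma(z,\theta)\,d\theta=0\quad\text{for all }z.
\]
\end{lemma}

\begin{proof}
Let $z_0\in\supp\beta$. Write $0$ as a convex combination of finitely many points of the component of $\beta(z_0)$. Choose a path $\pi:[0,1]\to\cR_{z_0}$ which starts at $\beta(z_0)$ and visits these points. By reparametrising it, we make its mean $\bar\pi$ as small as we wish without changing its image. Replacing $\pi(s)$ by $\pi(s)-2s\bar\pi$, we then obtain a path in $\cR_{z_0}$ with mean zero. For $z$ near $z_0$, the path
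\[
\pi(s)+(1-2s)\big(\beta(z)-\beta(z_0)\big)
\]
lies in $\cR_z$, starts at $\beta(z)$ and has mean zero.

Cover $\supp\beta$ by finitely many open sets $O_1,\dots,O_J$ carrying such families $\pi_j(z,s)$. Choose a continuous partition of unity $\lambda_0,\dots,\lambda_J$ on $\cO$, with $\lambda_0=0$ on $\supp\beta$ and $\lambda_j\in C_c(O_j)$ for $j\geq1$. Choose also $\chi_j\in C_c(O_j;[0,1])$ equal to $1$ on $\supp\lambda_j$.

For $h>0$, divide $\T$ into arcs whose lengths are proportional to $\lambda_j(z)+h$, for $0\leq j\leq J$. On the arc of index $0$, stay at $\beta(z)$. On the arc of index $j\geq1$, run forth and back along $s\mapsto\pi_j(z,\chi_j(z)s)$ at constant speed in $s$; outside $O_j$ this means staying at $\beta(z)$.

The resulting loops depend continuously on $z$ and have mean $O(h)$. They vanish outside a compact set that does not depend on $h$. Over a compact neighbourhood of this set, their graph lies in a compact subset of $\cR$ that does not depend on $h$ either. It remains to take $h$ small, to mollify in $(z,\theta)$, and to subtract the mean.
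\end{proof}

\end{document}
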